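\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\md}{\operatorname{mod}}

\title{Planar L-Drawings of Plane Digraphs: All Bimodal Graphs and a Full Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Planar L-Drawings of Plane Digraphs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \emph{planar L-drawing} of a directed graph routes every edge first vertically and then horizontally, with overlaps but without crossings. Angelini, Chaplick, Cornelsen, and Da Lozzo proved that plane bimodal graphs without 2-cycles have such drawings, and asked whether 2-cycles can be an obstacle. We show that they cannot: every plane bimodal graph has a planar L-drawing, and one can be computed in linear time. We then drop bimodality as well and characterize the plane digraphs that have a planar L-drawing. They are the 4-modal ones in which every face of every connected subgraph satisfies one explicit inequality on its angles.
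\keywords{Planar L-Drawings \and Bimodality \and Forbidden Configurations}
\end{abstract}

\section{Introduction}

An \emph{L-drawing} of a directed graph (digraph) places the vertices at points no two of which share an x- or a y-coordinate. An edge $(u,v)$ runs vertically from $u$ to its \emph{bend} $(x(u),y(v))$, and from there horizontally to $v$. Edges with the same tail or the same head may overlap. The drawing is \emph{planar} if it has no crossing, that is, no point interior to both a vertical and a horizontal edge segment. Loops and edges with the same tail and the same head cannot be represented, so our digraphs have neither. They may have \emph{2-cycles}, which are pairs of edges $(u,v)$ and $(v,u)$. L-drawings were introduced in~\cite{ldrawings}, and their planar version by Chaplick et al.~\cite{chaplick}.

A \emph{plane digraph} comes with a planar embedding, including the choice of the outer face, and its drawings have to respect this embedding. The \emph{modality} $\md(v)$ of a vertex $v$ counts how often the edges change between incoming and outgoing during one turn around $v$. We call $v$ \emph{$k$-modal} if $\md(v)=k$. The digraph is \emph{bimodal} if all modalities are at most two, and \emph{4-modal} if they are at most four. Since a vertex can be reached from only four directions, 4-modality is necessary for a planar L-drawing. It is not sufficient, as an orientation of the octahedron~\cite{chaplick} and certain outerplane digraphs~\cite{bimodal} show.

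The main sufficient condition is due to Angelini, Chaplick, Cornelsen, and Da Lozzo~\cite{bimodal}. Using rectangular duals, they draw every plane bimodal graph without 2-cycles in linear time. They can allow 2-cycles if the underlying simple graph is a planar 3-tree, and their first open problem asks about the remaining bimodal graphs. Cornelsen and Diatzko~\cite{confluent} showed that all 4-modal plane trees have planar L-drawings.

Chaplick et al.~\cite{chaplick} proved that the existence of a planar L-drawing is NP-complete to decide when the embedding is free. For a fixed embedding they gave an integer program, based on the Kandinsky model~\cite{kandinsky}, and a linear-time test for the case that the direction of every edge segment is prescribed. They characterized the planar st-graphs with an upward-planar L-drawing, and described a characterization for general plane digraphs as an elusive goal.

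\subsubsection{Contribution:}
We prove that every plane bimodal graph, with or without 2-cycles, has a planar L-drawing that can be found in linear time (Theorem~\ref{thm:bimodal}). This answers the question of~\cite{bimodal}.

Our main result determines exactly which plane digraphs have a planar L-drawing (Theorem~\ref{thm:main}). Give an angle of a connected subgraph the weight $2-|c-1|$, where $c$ is the number of changes between incoming and outgoing edges that the whole digraph has within this angle. A 4-modal plane digraph has a planar L-drawing if and only if, in each connected subgraph, every inner face has total weight at least $4$ and the outer face has total weight at least $-4$.

It is enough to inspect cycles if the 4-modal vertices have degree four, or if they are far apart. The first of these criteria resembles that of Rahman, Nishizeki, and Naznin~\cite{rahman} for bend-free orthogonal drawings of plane graphs of maximum degree three. In general, subgraphs with a bounded number of cycles are not enough (Theorem~\ref{thm:many}).

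The lemma marked $(\star)$ is proved in the appendix.

\section{Preliminaries}

Throughout this section, $G$ is a 4-modal plane digraph. Paths, cycles, distances, and connectivity refer to the underlying undirected multigraph. A \emph{subgraph} is always connected and has at least one edge. It inherits its embedding from $G$, and its outer face is the one that contains the outer face of $G$.

\subsubsection{Angles and Weights.}
An \emph{angle} of a plane graph is the sector at a vertex between an edge and its clockwise successor. A vertex of degree one has a single angle. The degree $\deg f$ of a face $f$ is its number of angles. An angle of $G$ is a \emph{switch} if its edges are both incoming or both outgoing, and a \emph{change} otherwise. Thus there are $\md(v)$ changes at $v$. Modalities always refer to $G$.

An angle $\alpha$ of a subgraph is a union of consecutive angles of $G$. Let $c(\alpha)$ be the number of changes among them, and call $\alpha$ \emph{pure} if $c(\alpha)=0$. The \emph{weight} of $\alpha$ is $w(\alpha)=2-|c(\alpha)-1|$:
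\[
\begin{array}{c|ccccc}
c(\alpha)\; & \;0\; & \;1\; & \;2\; & \;3\; & \;4\\ \hline
w(\alpha)\; & 1 & 2 & 1 & 0 & -1
\end{array}
\]
Equivalently, with $[\,\cdot\,]$ denoting the indicator of a condition,
\begin{equation}\label{eq:weight}
w(\alpha)=3-c(\alpha)-2\,[\alpha\text{ is pure}].
\end{equation}
The weight $w(f)$ of a face $f$ of a subgraph is the sum of the weights of its angles. An angle has odd weight exactly if its two edges are both incoming or both outgoing. These are the places at which a walk around $f$ passes from forward to backward edges or vice versa. Their number is even, so $w(f)$ is even. The \emph{quota} of $f$ is the integer
\[
q(f)=\begin{cases} w(f)/2-2 & \text{if $f$ is an inner face,}\\ w(f)/2+2 & \text{if $f$ is the outer face.}\end{cases}
\]
We call $f$ \emph{deficient} if $q(f)<0$.

\begin{lemma}\label{lem:positive}
If $c(\alpha)\le 2$ for all angles $\alpha$ of a face $f$ of a subgraph, then $f$ is not deficient. In particular, if $G$ is connected, no face of $G$ itself is deficient.
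\end{lemma}
\begin{proof}
All angles of $f$ have positive weight, so we may assume that $f$ is an inner face. If $\deg f\ge3$, then $w(f)\ge4$ by parity. Otherwise $f$ is bounded by a 2-cycle. Then $c$ is odd at both angles, hence equal to $1$, and $w(f)=4$. \qed
\end{proof}

\subsubsection{Tokens.}
Let $G$ be connected with at least one edge. We give one \emph{token} to every edge and $t(v)=2-\md(v)/2$ tokens to every vertex $v$. A \emph{token assignment} hands out all tokens so that
\begin{itemize}
\item every switch receives exactly one token, which comes from its vertex or from one of its edges, and
\item every face $f$ of $G$ receives exactly $q(f)$ further tokens, which come from vertices and edges incident to $f$.
\end{itemize}
The token of an edge selects the side on which its bend is concave, and a token of a vertex widens one of its angles by $\pi$. This is a reformulation of the conditions of Chaplick et al.~\cite{chaplick}, which build on Tamassia's flow model~\cite{tamassia}. The first item plays the role of the bend-or-end property of Kandinsky drawings~\cite{kandinsky}.

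\begin{lemma}[$\star$]\label{lem:tokens}
A connected 4-modal plane digraph with at least one edge has a planar L-drawing if and only if it has a token assignment. Given the assignment, a drawing can be computed in linear time.
\end{lemma}

The next identity compares the tokens of a subgraph with its quotas. For $H=G$ it says that the number of tokens equals the total demand of the switches and faces.

\begin{lemma}\label{lem:euler}
Let $H$ be a subgraph with face set $F(H)$ and with $z(H)$ pure angles. Then
\[
z(H)+\sum_{f\in F(H)}q(f)\;=\;|E(H)|+\sum_{v\in V(H)}t(v).
\]
\end{lemma}
\begin{proof}
Let $H$ have $n$ vertices and $m$ edges, and let $M=\sum_{v\in V(H)}\md(v)$. By~\eqref{eq:weight}, the $2m$ angles of $H$ have total weight $6m-M-2z(H)$. By Euler's formula, $H$ has $m-n+1$ inner faces. So the quotas add up to
\[
3m-M/2-z(H)-2(m-n+1)+2=m+(2n-M/2)-z(H),
\]
and $2n-M/2=\sum_{v\in V(H)}t(v)$. \qed
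\end{proof}

\section{Planar L-Drawings of Bimodal Graphs with 2-Cycles}

The idea is to treat the vertical and the horizontal segment through a vertex as two separate objects. Combinatorially, this is the familiar splitting of a bimodal vertex into an outgoing and an incoming half (see, e.g.,~\cite{quasi}). The result is a simple plane bipartite graph, in which a 2-cycle has become an ordinary 4-cycle. Such graphs are contact graphs of vertical and horizontal segments~\cite{leftfirst,hartman}, and we want to place each vertex where its two halves touch.

To keep track of the embedding, we use the combinatorial counterpart of these contact representations. A \emph{quadrangulation} is a simple plane graph all of whose faces are bounded by 4-cycles.

\begin{lemma}[de Fraysseix, Ossona de Mendez, and Pach~\cite{leftfirst}]\label{lem:trees}
Let $r$ and $r'$ be opposite vertices on the outer face of a quadrangulation $Q$. In linear time, the edges of $Q$ can be partitioned into a spanning tree of $Q-r'$ and a spanning tree of $Q-r$.
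\end{lemma}

Root the first tree at $r$ and the second at $r'$, and let each vertex \emph{own} the edges to its parents. Then every edge is owned by exactly one of its end vertices, $r$ and $r'$ own no edge, and every other vertex owns two. These two edges correspond to the two tips of its segment.

\begin{theorem}\label{thm:bimodal}
A planar L-drawing exists for every plane bimodal graph, 2-cycles being allowed, and it can be computed in linear time.
\end{theorem}
\begin{proof}
We augment the given graph $G$, split its vertices, and derive a token assignment from Lemma~\ref{lem:trees}. Vertices and edges added to $G$ are deleted from the final drawing.

\paragraph{Augmentation.}
We may assume that $G$ has at least two vertices. In each face with a disconnected boundary, add a new source with one edge to each boundary component. Let this edge end at an isolated vertex or next to an incoming edge, so that no modality changes. Now $G$ is connected. Next, join each 0-modal vertex to a new vertex by a 2-cycle that bounds a new inner face. Afterwards every vertex is 2-modal and has exactly one token.

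\paragraph{Splitting.}
Replace each vertex $v$ by two vertices $v^+$ and $v^-$, joined by an edge called the \emph{link} of $v$. An edge $(u,v)$ becomes $u^+v^-$. The resulting graph $B$ is simple, connected, and bipartite. By bimodality it inherits a plane embedding whose faces correspond to those of $G$. Every change in a face $f$ adds one link to its boundary walk, so $f$ has degree $w(f)$ in $B$.

Let $x_1,\dots,x_{2\ell}$ be the boundary walk of $f$ in $B$, where $2\ell=w(f)\ge4$. Insert into $f$ a new cycle $y_1,\dots,y_{2\ell}$, the \emph{spokes} $x_iy_i$, and a new vertex adjacent to $y_2,y_4,\dots,y_{2\ell}$. Doing this in all faces yields a quadrangulation $Q$ of linear size. As its outer face we choose a face that lies in the outer face of $B$ and has only new vertices. Apply Lemma~\ref{lem:trees} to $Q$.

The face $f$ contains $5\ell$ new edges and $2\ell+1$ new vertices. These vertices own $4\ell+2$ edges if $f$ is an inner face, and $4\ell-2$ edges otherwise. The remaining $\ell-2$ or $\ell+2$ new edges are spokes. Hence exactly $q(f)$ spokes in $f$ are owned by vertices of $B$.

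\paragraph{Assigning the Tokens.}
Put the token of each vertex of $G$ on its link. Then every edge of $B$ carries one token, and we let the end vertex that does not own the edge spend it.

Let $x\in\{v^+,v^-\}$. Let $e_1,\dots,e_k$, $k\ge1$, be the edges of $B$ that follow the link clockwise around $x$, and for $i<k$ let $\beta_i$ be the switch of $G$ between $e_i$ and $e_{i+1}$. Every switch arises in this way exactly once. It therefore suffices that $x$ spends one token on each $\beta_i$ and, for each spoke it owns, one token on the face containing that spoke.

Let $g$ and $g'$ be the edges owned by $x$, where $g$ is not the link. If $g$ is an edge of $B$, define $m$ by $g=e_m$. If $g$ is a spoke in a face $f$, choose $m$ such that $e_m$ is incident to $f$, and reserve the token of $e_m$ for $f$. In both cases reserve the token of $e_i$ for $\beta_i$ if $i<m$, and for $\beta_{i-1}$ if $i>m$. There are three possibilities for $g'$.
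\begin{itemize}
\item $g'$ is the link. Then the reserved tokens are exactly those that $x$ may spend, and nothing else is required.
\item $g'=e_i$ for some $i$. Then $x$ may not spend the token of $e_i$, but it may spend the token of $v$, which takes its place.
\item $g'$ is a spoke. Then $x$ may spend all reserved tokens and also the token of $v$, which goes to the face containing $g'$.
\end{itemize}
This is a token assignment. All steps take linear time, and Lemma~\ref{lem:tokens} provides the drawing. \qed
\end{proof}

\section{Planar L-Drawings of 4-Modal Graphs}

We first show that deficient faces are the only obstacle to drawing a 4-modal plane digraph. Then we examine which subgraphs have to be inspected.

\subsection{The Characterization}

The weight of a face bounds, in units of $\pi/2$, how far its boundary can turn towards it. An edge contributes at most $1$ and an angle $\alpha$ at most $2-c(\alpha)$. A pure angle costs two units, because it either has size at least $\pi$ or forces a concave bend. This gives~\eqref{eq:weight}, and it explains the thresholds $4$ and $-4$. The proof below obtains both directions of the characterization from Hall's theorem.

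\begin{theorem}\label{thm:main}
A plane digraph $G$ has a planar L-drawing if and only if it is 4-modal and no subgraph has a deficient face, that is, every face $f$ of every connected subgraph with at least one edge satisfies
\[
\sum_{\alpha\text{ angle of }f}\bigl(2-|c(\alpha)-1|\bigr)\;\ge\;
\begin{cases}\phantom{-}4&\text{if $f$ is an inner face,}\\ -4&\text{if $f$ is the outer face.}\end{cases}
\]
\end{theorem}
\begin{proof}
Let $G$ be 4-modal, as this is necessary. Drawings of the components of $G$ can be scaled down and placed into the appropriate faces of one another. We may thus assume that $G$ is connected and has an edge. By Lemma~\ref{lem:tokens}, we have to decide whether a token assignment exists.

For a set $X$ of switches and faces of $G$, let $N(X)$ be the set of vertices and edges incident to a member of $X$. The \emph{demand} of $X$ is its number of switches plus the quotas of its faces. The quotas of the faces of $G$ are nonnegative by Lemma~\ref{lem:positive}, and the total demand equals the number of tokens by Lemma~\ref{lem:euler}. Apply Hall's theorem~\cite{hall}, with $q(f)$ copies of each face $f$. A token assignment exists if and only if
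\begin{equation}\label{eq:hall}
\text{for every $X$, the demand of $X$ is at most the number of tokens of $N(X)$.}
\end{equation}

\paragraph{Necessity.}
Assume~\eqref{eq:hall}, and let $f$ be a face of a subgraph $H_0$. Let $H$ arise from $G$ by deleting all vertices and edges in the open region $f$. Then $H$ contains $H_0$. It is connected, since a path in $G$ from a vertex of $H$ meets $H_0$ before it can enter $f$. The region $f$ is a face of $H$ with the same angles as in $H_0$, and all other faces of $H$ are faces of $G$.

Let $X$ consist of these other faces and of all switches of $G$ that lie in pure angles of $H$. Let $k$ be the number of ends of edges of $G$ that lie strictly inside pure angles of $H$. Then $X$ has $z(H)+k$ switches. The set $N(X)$ consists of vertices and edges of $H$ and of at most $k$ further edges. So~\eqref{eq:hall} gives
\[
z(H)+k+\sum_{g\in F(H)\setminus\{f\}}q(g)\;\le\;|E(H)|+k+\sum_{v\in V(H)}t(v).
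\]
By Lemma~\ref{lem:euler}, this inequality says that $q(f)\ge0$.

\paragraph{Sufficiency.}
Assume that no subgraph has a deficient face, and let $X$ be given. Let $U$ be the set of vertices in $N(X)$. Every edge in $N(X)$ has an end vertex in $U$. Call it \emph{loose} if it has only one. The set $U$ and the edges of $N(X)$ that are not loose form a graph, which may be disconnected.

Each switch in $X$ belongs to one component of this graph, namely that of its vertex. The same holds for each face in $X$, whose whole boundary lies in one component, and for each loose edge, through its end vertex in $U$. It suffices to verify~\eqref{eq:hall} separately for each component $H$. Let $s$ switches of $X$ and $\lambda$ loose edges belong to $H$.

If $H$ is a single vertex, no face of $X$ belongs to it. Mapping each of the $s$ switches to its clockwise second edge shows that $s\le\lambda$, as required.

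Otherwise, consider an angle $\alpha$ of $H$. It consists of angles $\alpha_0,\dots,\alpha_k$ of $G$, where $\alpha_{i-1}$ and $\alpha_i$ are separated by an edge $e_i\notin E(H)$. If $e_i\in N(X)$, then $e_i$ is loose. Suppose that some $\alpha_m$ is not in $X$. Map each $\alpha_i\in X$ to $e_{i+1}$ if $i<m$, and to $e_i$ if $i>m$. This is an injection into the loose edges inside $\alpha$. If instead all of $\alpha_0,\dots,\alpha_k$ are in $X$, then $\alpha$ is pure and contains $k+1$ switches of $X$ and $k$ loose edges. Each loose edge belonging to $H$ lies in exactly one angle of $H$. Summing over all angles yields
\[
s\le\lambda+z(H).
\]

The faces in $X$ that belong to $H$ are distinct faces of $H$, with the same quotas as in $G$. The other faces of $H$ have nonnegative quotas by assumption. Hence the demand belonging to $H$ is at most
\[
\lambda+z(H)+\sum_{f\in F(H)}q(f)\;=\;\lambda+|E(H)|+\sum_{v\in V(H)}t(v),
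\]
by Lemma~\ref{lem:euler}. The right-hand side is the number of tokens of $N(X)$ that belong to $H$. This proves~\eqref{eq:hall}. \qed
\end{proof}

In a bimodal graph every angle has $c(\alpha)\le2$. Theorem~\ref{thm:main} and Lemma~\ref{lem:positive} thus give a second proof of the existence part of Theorem~\ref{thm:bimodal}. The characterization also explains earlier negative examples. In the octahedron of~\cite{chaplick}, the inside of the outer triangle has weight $0$. In the outerplane digraph of~\cite{bimodal} with an inner face of degree six, the outside of the hexagon bounding this face has weight $-6$.

\begin{remark}
Theorem~\ref{thm:bimodal} fails as soon as one 4-modal vertex is allowed. Take the triangle with edges $(s,v)$, $(v,t)$, $(s,t)$. Attach two pendant edges to $v$ inside it, so that incoming and outgoing edges alternate around $v$. The inside of the triangle has weight $1+0+1<4$.
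\end{remark}

\subsection{When Cycles Suffice}

Let $G$ again be 4-modal. Call a cycle \emph{deficient} if its inner face is. The boundary of an inner face $f$ of a subgraph contains a unique cycle that encloses $f$, which we denote by $C_f$.

\begin{lemma}\label{lem:reduce}
Let $H$ be a subgraph with a deficient face $f$.
\begin{enumerate}
\item[(a)] Some subgraph of $H$ with minimum degree at least two has a deficient face.
\item[(b)] If $f$ is an inner face and all its angles at vertices not on $C_f$ have nonnegative weight, then $C_f$ is deficient.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A single edge has only an outer face, of weight at least $-2$, so $H$ has at least two edges. Deleting a vertex of degree one removes an angle of weight at least $-1$ and merges two angles $\alpha_1,\alpha_2$ at its neighbor into one angle $\alpha$. By~\eqref{eq:weight},
\[
w(\alpha_1)+w(\alpha_2)-w(\alpha)=3-2\,[\alpha_1\text{ or }\alpha_2\text{ is pure}]\ge1 .
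\]
So no face gains weight, and we can repeat the step.

(b) Let $\alpha$ be an inner angle of $C_f$, and let $\alpha_1,\dots,\alpha_k$ be the angles of $f$ within $\alpha$. It suffices to show that $w(\alpha)\le\sum_iw(\alpha_i)$. If $k=1$, then $\alpha_1=\alpha$. If $k\ge2$ and all $c(\alpha_i)\le2$, then the sum is at least $2\ge w(\alpha)$. Otherwise, say $c(\alpha_1)\ge3$. Then $w(\alpha_1)\ge w(\alpha)$, and by 4-modality all other $\alpha_i$ have positive weight. \qed
\end{proof}

The first consequence covers all plane digraphs of maximum degree four. A vertex of a cycle $C$ is \emph{blocked} if it is 4-modal and none of its edges lies outside $C$.

\begin{corollary}
Let $G$ be a 4-modal plane digraph whose 4-modal vertices have degree four. Then $G$ has a planar L-drawing if and only if every directed cycle has at least two unblocked vertices and every other cycle has at least three.
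\end{corollary}
\begin{proof}
In a subgraph of minimum degree at least two, every angle has $c(\alpha)\le3$ and hence nonnegative weight. By Theorem~\ref{thm:main} and Lemma~\ref{lem:reduce}, $G$ has a drawing if and only if no cycle is deficient.

An inner angle of a cycle has weight $0$ at a blocked vertex, weight $1$ at a source or sink of the cycle, and weight $2$ elsewhere. So a directed cycle needs two unblocked vertices to reach weight $4$. Any other cycle has a source and a sink, both unblocked. As its weight is even, it reaches $4$ exactly if there is a third unblocked vertex. \qed
\end{proof}

\begin{corollary}\label{cor:far}
Let $G$ be a 4-modal plane digraph whose 4-modal vertices have pairwise distance at least four. Then $G$ has a planar L-drawing if and only if no cycle of length at most four is deficient.
\end{corollary}
\begin{proof}
Necessity follows from Theorem~\ref{thm:main}. Conversely, if $G$ has no drawing, then some subgraph of minimum degree at least two has a deficient face $f$. Let $h$ be the number of angles of $f$ with $c(\alpha)\ge3$. They lie at distinct 4-modal vertices. If $h\ge2$, consecutive ones are separated by at least three angles of positive weight, so $w(f)\ge3h-h\ge4$, a contradiction.

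Thus $h\le1$ and $w(f)\ge\deg f-2$. It follows that $f$ is an inner face of degree at most four. Its boundary is either $C_f$ or a pair of 2-cycles with a common vertex. In the second case, the angle at the vertex not on $C_f$ has odd $c(\alpha)$ and hence nonnegative weight. By Lemma~\ref{lem:reduce}(b), $C_f$ is deficient. \qed
\end{proof}

For the following examples, call a cycle \emph{alternating} if each of its vertices is a source or a sink of the cycle. To \emph{load} a switch at a 0-modal vertex means to insert three pendant edges that divide it into four changes.

The distance in Corollary~\ref{cor:far} cannot be lowered to three. In an alternating 6-cycle, load the inner angles at two opposite vertices. There is no cycle of length at most four, but the inside of the 6-cycle has weight $2$.

Finally, Theorem~\ref{thm:main} cannot be restricted to subgraphs with few cycles.

\begin{theorem}\label{thm:many}
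For every $k\ge1$ there is a 4-modal plane digraph without a planar L-drawing in which every subgraph with a deficient face contains $k+1$ cycles.
\end{theorem}
\begin{proof}
Let $C$ be an alternating cycle of length $2k+2$. At each of $k$ of its sources, attach inside $C$ an alternating 4-cycle of which this vertex is also a source. Load the outer angles of the 4-cycles at their $3k$ vertices not on $C$.

Let $H$ be a subgraph of minimum degree at least two. It contains no pendant edge, and it contains either all or none of the edges of each attached 4-cycle. Let it contain $p$ of these cycles. Their inner faces have weight $4$.

If $H$ does not contain $C$, it meets $C$ in a path with at least $p$ vertices. Its only further face is the outer face, which has at least $4p+2(p-1)$ angles. Of these, $3p$ have weight $-1$ and the others have weight $1$. The total is at least $-2$, so $H$ has no deficient face.

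If $H$ contains $C$, its outer face has positive weight. The face between $C$ and the attached cycles has weight $(2k+2)+p-3p$, so it is deficient exactly if $p=k$. Theorem~\ref{thm:main} and Lemma~\ref{lem:reduce}(a) complete the proof. \qed
\end{proof}

\section{Open Problems}

\begin{itemize}
\item When can a planar L-drawing of the outer cycle of a plane bimodal graph be extended to the whole graph without moving its vertices?
\item For which classes of digraphs can one efficiently choose a 4-modal embedding in which no subgraph has a deficient face? The general problem is NP-complete by~\cite{chaplick} and Theorem~\ref{thm:main}. What happens for treewidth two?
\item Is there an analogue of Theorem~\ref{thm:main} for L-drawings on the cylinder or the flat torus?
\end{itemize}

\appendix

\section{Proof of Lemma~\ref{lem:tokens}}

The four axis directions at a vertex $v$ are its \emph{ports}. We use the standard convention~\cite{bimodal} for the embedding of overlapping edges. Follow the edges of one port away from $v$. In clockwise order, those that turn left come first, from the nearest bend to the farthest. They are followed by those that turn right, from the farthest bend to the nearest.

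When sizes are prescribed for the angles and bends of a face, its \emph{turning} is the sum of $\pi-\theta$ over all these sizes $\theta$. We call the turning \emph{correct} if it is $2\pi$ for an inner face and $-2\pi$ for the outer face. We need the following classical result.

\begin{lemma}[Tamassia~\cite{tamassia}; see also Chapter~5 of~\cite{book}]\label{lem:tamassia}
Let $K$ be a connected plane graph with $n$ vertices, and let every angle have a prescribed size in $\{\pi/2,\pi,3\pi/2,2\pi\}$. Suppose that the sizes at each vertex add up to $2\pi$ and that every face has correct turning. Then $K$ has a planar drawing with this embedding and these angles in which every edge is a horizontal or vertical segment. Such a drawing on an $O(n)\times O(n)$ grid can be computed in $O(n)$ time.
\end{lemma}

\subsubsection{Placements.}
A \emph{placement} puts each token of a vertex into one of its angles, and the token of each edge on one of its two sides. It prescribes sizes as follows. An angle holding $j$ tokens of its vertex has size $j\pi$ if it is a switch, and size $j\pi+\pi/2$ if it is a change. The bend of an edge has size $3\pi/2$ on the side of its token, the \emph{concave} side, and size $\pi/2$ on the other side. The sizes at a vertex $v$ add up to $t(v)\pi+\md(v)\pi/2=2\pi$.

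Let a face $f$ have degree $d$, contain $s$ switches, and hold $T$ tokens in its angles and on its sides. Then $w(f)=2d-s$. Without any tokens, each switch would contribute $\pi$ to the turning, and each change and each bend would contribute $\pi/2$. Every token subtracts $\pi$. So the turning of $f$ is $(w(f)/2+s-T)\pi$, and it is correct if and only if
\begin{equation}\label{eq:turning}
T=s+q(f).
\end{equation}

\subsubsection{From a Drawing to a Token Assignment.}
In a planar L-drawing, the size of a switch is a multiple of $\pi$ and the size of a change is an odd multiple of $\pi/2$. The sizes at each vertex add up to $2\pi$. Hence the angles and bends of the drawing are those of a placement. Pulling overlapping segments slightly apart gives an ordinary planar drawing with the same embedding. So all turnings are correct and~\eqref{eq:turning} holds.

A switch of positive size holds a token of its vertex, and we assign one such token to it. The two edges of a switch $\beta$ of size zero use the same port. Their bends are distinct because their other end vertices are. Let $e$ be the edge with the nearer bend. By the order at a port, $e$ turns away from the other edge, so its concave side faces $\beta$. We assign the token of $e$ to $\beta$.

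No edge $e$ is used twice in this way. At each end of $e$, only the angle on the concave side can use it. If it were used at both ends, its bend would be interior to both a vertical and a horizontal segment, which is a crossing.

Every switch has now received one of the tokens placed in its face. By~\eqref{eq:turning}, exactly $q(f)$ tokens remain in each face $f$, and we assign them to $f$.

\subsubsection{From a Token Assignment to a Drawing.}
Given a token assignment, we define a placement. A token that a switch receives is put into that switch if it comes from the vertex, and on the side facing the switch if it comes from an edge. A token that a face $f$ receives is put into an angle of its vertex in $f$, or on a side of its edge in $f$. Then~\eqref{eq:turning} holds, so all turnings are correct. Every angle of size zero is a switch that received the token of one of its edges.

Subdivide each edge $e$ by a vertex $b_e$ that represents its bend. We remove the angles of size zero by turning overlapping segments into paths, as in the construction of Cornelsen and Diatzko~\cite{confluent}.

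A \emph{bundle} at a vertex $v$ of $G$ is a maximal clockwise sequence $e_1,\dots,e_k$ of edges at $v$ in which the angle $\beta_i$ between $e_i$ and $e_{i+1}$ has size zero for all $i<k$. Since $v$ has an angle of positive size, the bundles partition its edges. If $\beta_i$ received the token of $e_{i+1}$ and $i+1<k$, then $\beta_{i+1}$ received that of $e_{i+2}$. Hence there is an index $m$ such that $\beta_i$ received the token of $e_i$ for $i<m$, and that of $e_{i+1}$ for $i\ge m$. Seen from $v$, the edges $e_1,\dots,e_{m-1}$ thus turn left, and $e_{m+1},\dots,e_k$ turn right.

Process the angles in the order $\beta_{m-1},\dots,\beta_1,\beta_m,\dots,\beta_{k-1}$. Let $\beta$ be the current angle, and let $e$ be the edge whose token it received. By the choice of the order, $\beta$ is bounded by $vb_e$ and by one other edge $vy$. The vertex $b_e$ still has degree two, because the token of $e$ was assigned only once. Replace $vy$ by an edge $b_ey$, routed through the face of $\beta$ along $b_ev$ and $vy$. The new edge divides the concave angle at $b_e$. Prescribe size $\pi$ for the part between $b_ev$ and $b_ey$, and size $\pi/2$ for the other part.

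This step preserves all angle sums at vertices. In the face of $\beta$, it replaces two angles of sizes $0$ and $3\pi/2$ by one of size $\pi/2$. The face on the other side of $vy$ gains an angle of size $\pi$. So all turnings are preserved as well. In the end, the bundle has become the straight path
\begin{equation}\label{eq:path}
v,\quad b_{e_k},\dots,b_{e_{m+1}},\quad b_{e_1},\dots,b_{e_{m-1}},\quad b_{e_m}.
\end{equation}
After all bundles have been processed, we have a connected plane graph $K$ without angles of size zero. We draw it by Lemma~\ref{lem:tamassia}.

For an edge $e=(u,v)$ of $G$, the vertex $b_e$ lies on one straight path starting at $u$ and on one starting at $v$. The two are perpendicular. We draw $e$ along them from $u$ via $b_e$ to $v$. At each vertex of $G$, the paths of the outgoing bundles lie on one axis-parallel line and those of the incoming bundles on the other, because exactly the changes have sizes that are odd multiples of $\pi/2$. Since $G$ is connected, either all edges start vertically or all start horizontally. In the second case we rotate the drawing by $\pi/2$.

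There is no crossing, because the drawing of $K$ is planar, every $b_e$ has degree at most three, and no edge of $G$ passes through a vertex of $G$. By~\eqref{eq:path}, the edges of a bundle appear at their port in the order $e_1,\dots,e_k$. So the embedding of $G$ is respected, including its outer face.

It remains to make the coordinates distinct. The vertical edges of $K$ partition its vertices into paths, possibly trivial ones, each containing exactly one vertex of $G$. Shifting these paths horizontally by distinct tiny amounts preserves planarity and separates the x-coordinates. The y-coordinates are treated in the same way. Since only the order of the coordinates matters, this amounts to a bucket sort with ties broken arbitrarily. The whole construction takes linear time. \qed

\end{document}
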